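\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pri}{\mathrm{pri}}
\newcommand{\sen}{\mathrm{sen}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}{\hat V_{\mathrm{Rubin}}}
\newcommand{\va}{\hat V_{\mathrm{anchored}}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1}\par\nopagebreak\noindent}
\newcommand{\proofin}[1]{\par\smallskip\noindent{\sc Proof:} Appendix \ref{#1}.\hfill$\Box$\par\medskip}

\title{Information-Anchoring of Rubin's Rules:\\ Exact Limits and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When patients drop out of a longitudinal trial, a primary analysis under missing at random (MAR) is often followed by reference-based multiple imputation. Cro, Carpenter and Kenward call such a sensitivity analysis \emph{information-anchored} if it loses the same proportion of information as the primary analysis, and argue that Rubin's rules achieve this approximately. Their theorem assumes a known covariance matrix and a complete reference arm, and does not bound the relative error. We derive the limiting ratio $R$ of Rubin's variance to the anchored variance, with estimated covariance matrices and arbitrary MAR dropout in both arms. We then find the best possible bounds on $R$ over all numbers of visits, covariance matrices and dropout mechanisms. Suppose the arms differ little and each loses at most a proportion $\pi$ of its patients. If dropout is completely at random, the sharp bounds are $1-\pi^2\le R\le1$ for copy reference and $1-\pi^2\le R\le 1+\pi^2/(1-\rho^2)$ for jump to reference, where $\rho$ is the correlation between baseline and final outcome. Under MAR we obtain the sharp bounds for every $\pi$; as $\pi\to0$ the worst error in each direction is asymptotic to $2\pi^2\log(1/\pi)$. We also give the sharp bounds when the arms differ arbitrarily, and prove that every rule which borrows from the reference arm fails to be anchored for almost all dropout proportions. A rescaling of the within-imputation variance is asymptotically anchored in all these settings.
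\end{abstract}

\section{Introduction}

The primary analysis of a longitudinal trial with dropout rests on an assumption which the data cannot check, most often missing at random (MAR). A common way to probe this assumption is to keep the primary analysis model, impute the missing outcomes of active patients from the reference arm, and combine the results by Rubin's rules \citep{CRK2013,Rubin1987}.

The resulting variance does not estimate the sampling variance of the point estimate \citep{Seaman2014,Tang2017}. \citet{CCK2019} gave it a different justification. They proposed that a sensitivity analysis should lose the same proportion of information as the primary analysis, and their Theorem 1 expresses the difference between Rubin's variance and the variance that meets this requirement. The leading term of that difference is of order $1/n$, with $n$ patients per arm. It therefore tends to zero, but only as fast as the variances themselves.

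A small example shows why this matters. Suppose there is a single outcome, with variance $\sigma^2$ and the same mean in both arms, and that each arm loses a proportion $\pi$ of its patients completely at random. The complete data variance of the difference in means is $2\sigma^2/n$ and the primary variance is $2\sigma^2/\{n(1-\pi)\}$. Now impute every missing value from the reference arm. The drawn reference mean enters both arms equally and cancels, so the between-imputation variance is about $2\pi\sigma^2/n$ and Rubin's variance is about $2(1+\pi)\sigma^2/n$. This is $1-\pi^2$ times the primary variance, however large the trial. A user of the method needs to know how much worse the discrepancy can be with many visits and outcome-dependent dropout.

This paper has three aims:
\begin{enumerate}
\item to find the exact limit of the ratio of Rubin's variance to the anchored variance, without assuming a known covariance matrix or a complete reference arm;
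\item to find the best possible bounds on this ratio, given only a bound on the proportion who drop out, and
\item to decide whether any reference-based rule can be exactly anchored under Rubin's rules.
\end{enumerate}

Section \ref{sec:ratio} defines the ratio. Section \ref{sec:theory} presents the theory, which Section \ref{sec:num} illustrates numerically. Section \ref{sec:disc} relates the results to other work. The imputation algorithm and the proofs are in the appendices.

\section{The Anchoring Ratio}\label{sec:ratio}

The subscripts `pri' and `sen' refer to imputation under the primary (MAR) and sensitivity assumptions. For either assumption, let $\hat W$ and $\hat B$ be the within- and between-imputation variances from infinitely many imputations. Thus $\hat W$ is the mean of the complete data variance estimate, and $\hat B$ the variance of the complete data treatment estimate, both given the observed data. Let $\hat V_{\mathrm{full}}$ be the variance estimate we would obtain if the missing outcomes were actually observed and followed that assumption. Following \citet{CCK2019}, put
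\[
\vr=\hat W_\sen+\hat B_\sen,\qquad
\va=\frac{\hat W_\pri+\hat B_\pri}{\hat V_{\mathrm{full},\pri}}\;\hat V_{\mathrm{full},\sen}.
\]
The \emph{anchoring ratio} $R$ is the limit in probability of $\vr/\va$ as $n\to\infty$. In their terminology, the analysis is asymptotically information-anchored if $R=1$, information-positive if $R<1$ and information-negative if $R>1$.

\section{Controlled Imputation and Sharp Theory for Information-Anchoring}\label{sec:theory}

\subsection{Theoretical Results}

Proposition 1 gives $R$ for a general imputation rule, and Theorem 1 evaluates it for the reference-based rules. Theorem 2, our main result, gives its sharp bounds. Theorem 3 does the same for the other common way of fitting the imputation model. Theorem 4 treats arms that differ arbitrarily, and Theorem 5 shows that exact anchoring is impossible.

\subsection*{Trial Data}

There are $n$ independent patients in each of an active arm, $z=a$, and a reference arm, $z=r$. The on-treatment outcomes at $J\ge2$ visits are $Y=(Y_1,\dots,Y_J)^T\sim N(\mu_z,\Sigma_z)$, with $\Sigma_z$ positive definite. The baseline $Y_1$ has the same distribution in both arms. The analysis model is the linear regression of $Y_J$ on arm and baseline, with its usual variance estimate.

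A patient is observed up to visit $D\ge1$. Dropout is MAR: $\Pp_z(D\ge k\mid Y)$ is an arbitrary measurable function of $Y_1,\dots,Y_{k-1}$. If these functions are constant, dropout is completely at random (MCAR). Write
\[
p_k=\Pp_a(D\ge k),\qquad q_k=\Pp_r(D\ge k),\qquad \pi_a=1-p_J<1,\qquad \pi_r=1-q_J<1 .
\]
The dropout functions are fixed. The parameters $(\mu_z,\Sigma_z)$ may depend on $n$, provided they converge to limits of the same form, and all population quantities refer to these limits. We say the arms \emph{match} if the limits are the same in both arms. This covers a common covariance matrix with treatment differences of order $n^{-1/2}$, the regime which \citet[Corollary 1]{CCK2019} use to justify the hypothesis of their theorem.

The imputation model consists of the regressions of $Y_k$ on $X_k=(1,Y_1,\dots,Y_{k-1})^T$, with coefficients $\beta_{z,k}$ and residual variances $\tau^2_{z,k}$. Appendix \ref{app:alg} describes two ways to fit it. The \emph{separate fit} treats each arm on its own, and is the algorithm of \citet{CRK2013} and \citet{CCK2019}. The \emph{shared fit} has a common covariance matrix and baseline mean; we consider it only when $\Sigma_a=\Sigma_r$.

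A \emph{rule} imputes $Y_J$, for a patient in arm $z$ with $D=d<J$, from a normal distribution with mean $m_{z,d}(\beta)^TX_{d+1}$ and variance $\varsigma^2_{z,d}(\beta,\tau^2)$, where $m_{z,d}$ and $\varsigma^2_{z,d}$ are polynomials. Table \ref{tab:rules} lists the standard rules. They all have this form, because the means, conditional means and conditional variances of the model are polynomials in $(\beta,\tau^2)$.

\begin{table}[ht]
\centering
\caption{Imputation rules. $Q_{z,d}$ is the mean of $Y_J$ given $Y_1,\dots,Y_d$ under the model for arm $z$, and $\lambda_{z,d}$ is its vector of slopes. The first three rules use the conditional variance of the patient's own arm. The last three apply to active patients and use that of the reference arm; reference patients are imputed under MAR.}\label{tab:rules}
\medskip
\begin{tabular}{ll}\hline
Rule & Mean of the imputed $Y_J$\\\hline
MAR & $Q_{z,d}$\\
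$\delta$-method & $Q_{z,d}+\delta_{z,d}$, with $\delta_{z,d}$ fixed\\
Last mean carried forward & $Q_{z,d}+\mu_{z,d}-\mu_{z,J}$\\
Copy reference (CR) & $Q_{r,d}$\\
Jump to reference (J2R) & $Q_{r,d}-\lambda_{r,d}^T(\mu_a-\mu_r)_{1:d}$\\
Copy increments in reference (CIR) & $Q_{r,d}-\lambda_{r,d}^T(\mu_a-\mu_r)_{1:d}+\mu_{a,d}-\mu_{r,d}$\\\hline
\end{tabular}
\end{table}

Let $Y_J^\circ$ equal $Y_J$ for a completer, and otherwise a draw from the rule at the true parameter. Define
\[
G(\beta)=\sum_{d<J}\left[m_{a,d}(\beta)^T\E_a\{\one(D=d)X_{d+1}\}-m_{r,d}(\beta)^T\E_r\{\one(D=d)X_{d+1}\}\right].
\]
Let $\Omega$ be block diagonal, with one block for each fitted regression. The block is the residual variance times the inverse of the limit of $n^{-1}\mathbf X^T\mathbf X$, where $\mathbf X$ is the design matrix of that regression.

\head{Proposition 1}
For any rule and either fit, $n\hat W\to w$, $n\hat V_{\mathrm{full}}\to w$ and $n\hat B\to b$ in probability, where $w>0$ and, at the true parameter,
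\[
w=\min_{\alpha_a,\alpha_r,\alpha}\sum_z\E_z(Y_J^\circ-\alpha_z-\alpha Y_1)^2,\qquad
b=\sum_z\sum_{d<J}\Pp_z(D=d)\,\varsigma^2_{z,d}+\nabla G^T\Omega\,\nabla G .
\]
Hence, writing $\gamma=b_\pri/(w_\pri+b_\pri)$ for the primary fraction of missing information,
\begin{equation}\label{eq:Rgen}
R=(1-\gamma)(1+b_\sen/w_\sen).
\end{equation}
\proofin{app:prop}

Now suppose the arms match, with mean $\mu$ and covariance $\Sigma=LL^T$, where $L$ is the lower triangular Cholesky factor. Put $\ell_k=L_{Jk}$, $\xi=L^{-1}(Y-\mu)$ and $x_k=(1,\xi_1,\dots,\xi_{k-1})^T$. Dropout enters through the positive definite matrices
\[
A_k=\E_a\{\one(D\ge k)x_kx_k^T\},\qquad C_k=\E_r\{\one(D\ge k)x_kx_k^T\}.
\]
Under MCAR these are $p_k\Id$ and $q_k\Id$. Let $e=(1,0,\dots,0)^T$ and $h(A)=e^TA^{-1}e$. The three reference-based rules are distinguished by the numbers
\[
t_k=0\ \ \text{(CR)},\qquad t_k=\ell_k(p_k-p_J)\ \ \text{(J2R)},\qquad
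t_k=\sum_{d=k}^{J-1}\Pp_a(D=d)(\ell_k-L_{dk})\ \ \text{(CIR)}.
\]

\head{Theorem 1}
Suppose the arms match and the separate fit is used. Put $v_k=\ell_k(C_k-A_k)e+t_ke$. Then for CR, J2R and CIR,
\begin{equation}\label{eq:R}
R=\frac{2t_1^2+\sum_{k=2}^J\left\{\ell_k^2(4-p_k-q_k)+v_k^TC_k^{-1}v_k+t_k^2h(A_k)\right\}}{\sum_{k=2}^J\ell_k^2\left\{h(A_k)+h(C_k)\right\}} .
\end{equation}
The numerator and denominator are the limits of $n\vr$ and $n\va$.
\proofin{app:thm1}

For CR and J2R, \eqref{eq:R} is a weighted average of one ratio per visit. Let $\rho$ be the correlation of $Y_1$ and $Y_J$, and put $\kappa=\rho^2/(1-\rho^2)=\ell_1^2/\sum_{k\ge2}\ell_k^2$. For matrices $A,C$ with leading entries $p,q$, and $s\ge0$, define
\begin{equation}\label{eq:NH}
\begin{aligned}
N&=4-p-q+v^TC^{-1}v+s^2h(A)+2\kappa(1-p+s)^2,\qquad v=(C-A+s\,\Id)e,\\
H&=h(A)+h(C).
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:avg}
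R=\sum_{k\ge2}\ell_k^2N_k\Big/\sum_{k\ge2}\ell_k^2H_k ,
\end{equation}
where $N_k,H_k$ use $A_k,C_k$ and $s=p_k-p_J$ for J2R. For CR we set $s=\kappa=0$ throughout.

The extreme cases turn out to involve only truncation of a single normal variable. For a set $I\subseteq\mathbb R$, let $p_I$, $u_I$ and $S_I$ be the integrals over $I$ of $1$, $x$ and $x^2$ against the standard normal density $\phi$. Put
\[
M(I)=\begin{pmatrix}p_I&u_I\\u_I&S_I\end{pmatrix},\qquad
g(\pi)=\min\left\{p_I-u_I^2/S_I:\ I\text{ an interval with }p_I=1-\pi\right\}.
\]
Intervals may be unbounded or empty. The minimum is over one real variable, and $0<g(\pi)\le1-\pi$. Let $\mathcal T(\pi)$ be the class of trials with matching arms and $\pi_a,\pi_r\le\pi$. The number of visits, the covariance matrix and the two MAR mechanisms are unrestricted.

\head{Theorem 2}
Let $0<\pi<1$ and use the separate fit. The following hold over $\mathcal T(\pi)$.
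\begin{itemize}
\item[(a)] For each of CR, J2R and CIR,
\[
\min R=(1+\pi)\,g(\pi),\qquad\text{and under MCAR}\qquad \min R=1-\pi^2 .
\]
The same lower bounds hold for every rule which, at the limiting parameter, imputes from the same distribution as MAR.
\item[(b)] Among trials with a complete reference arm, for CR and J2R,
\[
\inf R=\inf_I\frac{2+(1-p_I)+(1-p_I)^2+u_I^2}{1+(p_I-u_I^2/S_I)^{-1}},
\]
over intervals with $p_I\ge1-\pi$. Under MCAR the infimum is $1-\pi^3/(2-\pi)$.
\item[(c)] Among trials in which at least one arm is complete or MCAR, or both arms have the same dropout mechanism, and for any given $\rho$,
\[
\sup R=1\ \ \text{for CR},\qquad \sup R=1+\frac{\pi^2}{1-\rho^2}\ \ \text{for J2R}.
\]
Both values are already approached under MCAR with a complete reference arm.
\item[(d)] With arbitrary MAR mechanisms and any given $\rho$, for CR and J2R,
\[
\sup R=U:=\sup N/H .
\]
The supremum on the right is over $A=M(\mathbb R\setminus I)$ and $C\in\{M(I'),M(\mathbb R\setminus I')\}$, for intervals $I,I'$ such that $p,q\ge1-\pi$, and for J2R over $s\in\{0,\,p-1+\pi\}$.
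\item[(e)] For CIR, $\sup R=\infty$, even under MCAR with a complete reference arm.
\end{itemize}
\proofin{app:thm2}

The constant $U$ is the supremum of an explicit function of the four end points of $I$ and $I'$. Its size for small $\pi$ is as follows.

\head{Corollary 1}
For CR and J2R, with $\rho$ fixed, as $\pi\to0$,
\[
1-(1+\pi)g(\pi)\ \sim\ U-1\ \sim\ 2\pi^2\log(1/\pi).
\]
\proofin{app:cor1}

With the shared fit, the upper bounds take a closed form for every MAR mechanism.

\head{Theorem 3}
Let $0<\pi<1$ and use the shared fit. If the arms match, then for J2R
\[
R=1+\pi_a^2-2\pi_a\gamma .
\]
Over $\mathcal T(\pi)$, for both CR and J2R,
\[
\min R=(1-\pi)^2+2\pi g(\pi),
\]
while $\sup R=1$ for CR and $\sup R=1+\pi^2$ for J2R.
\proofin{app:thm3}

We next remove the condition that the arms match.

\head{Theorem 4}
Let $0<\pi<1$, use the separate fit, and allow any means and covariance matrices, with $\pi_a,\pi_r\le\pi$. Every rule satisfies
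\[
R\ge1-\gamma\ge g(\pi).
\]
For each of CR, J2R and CIR, $\inf R=g(\pi)$ and $\sup R=\infty$.
\proofin{app:thm4}

One might hope that a better designed rule would give $R=1$. Say that a rule \emph{borrows from the reference arm} if, for some $d<J$, the function $\beta\mapsto m_{a,d}(\beta)^T\E_a(X_{d+1})$ has a non-zero gradient with respect to $(\beta_{r,2},\dots,\beta_{r,J})$ at the true parameter. CR, J2R and CIR always borrow, since the derivative with respect to the intercept in $\beta_{r,J}$ is 1.

\head{Theorem 5}
Use the separate fit. Fix any $J$, means and covariance matrices, and any rule which borrows from the reference arm. Under MCAR, $R\ne1$ for Lebesgue almost all values of the dropout probabilities $\{\Pp_z(D=d):z=a,r;\ d<J\}$.
\proofin{app:thm5}

Exact anchoring is nevertheless easy to obtain from the output of the two imputation analyses.

\head{Corollary 2}
For any rule, either fit and any MAR mechanisms, whether or not the arms match,
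\[
\hat V^\dagger=\hat W_\sen\,(\hat W_\pri+\hat B_\pri)/\hat W_\pri
\]
satisfies $\hat V^\dagger/\va\to1$ in probability.

\smallskip\noindent{\sc Proof:} By Proposition 1, $\hat W/\hat V_{\mathrm{full}}\to1$ under each assumption.\hfill$\Box$

\subsection{Further Comments}

\begin{enumerate}
\item[(a)] \emph{Relation to the earlier theorem.} For CR with a complete reference arm, Theorem 1 gives
\[
n(\va-\vr)\to\sum_{k\ge2}\ell_k^2\,e^T(\Id-A_k)^3A_k^{-1}e .
\]
When $J=2$ this agrees with the leading term in Theorem 1 of \citet{CCK2019}. With several dropout patterns, their formula adds one variance per pattern, whereas the algorithm uses the same parameter draw for all patterns. Equation \eqref{eq:R} includes the resulting covariances. For example, take $J=3$, $\ell_2=0$ and MCAR, with proportions $f_1,f_2$ in the two patterns. The limit is $\ell_3^2(f_1+f_2)^2\pi_a/(1-\pi_a)$, where their leading term has $f_1^2+f_2^2$ in place of $(f_1+f_2)^2$.

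\item[(b)] \emph{Dropout in the reference arm.} Under MCAR, Theorem 2 shows that the worst error of CR is of order $\pi^3$ when the reference arm is complete, but is exactly $\pi^2$ when both arms may lose patients.

\item[(c)] \emph{Baseline means.} The factor $1/(1-\rho^2)$ for J2R comes from the term $2t_1^2$ in \eqref{eq:R}. The separate fit draws two baseline means, although randomisation makes the true means equal. Their difference adds to the between-imputation variance a source of noise which the analysis model is designed to remove. The shared fit has no such term.

\item[(d)] \emph{The $\delta$-method.} A fixed shift changes neither $\nabla G$ nor $\varsigma^2$, so $b_\sen=b_\pri$. By \eqref{eq:Rgen}, when there is dropout the method is anchored exactly when the shift leaves $w$ unchanged. In particular $R\to1$ as $\delta\to0$.

\item[(e)] \emph{Finitely many imputations.} With $K\ge2$ independent imputations, Rubin's variance has mean $\hat W+(1+1/K)\hat B$ given the observed data. If $R_K$ is the ratio formed from these means, then in the setting of Theorems 1 and 3
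\[
R_K-1=\frac{(1+1/K)(b_\sen-b_\pri)}{w+(1+1/K)b_\pri}.
\]
Thus $R-1$ is multiplied by a factor between $1$ and $1+1/K$.
\end{enumerate}

\subsection*{Summary}
When the arms match and $\rho$ is fixed, the anchoring error of CR and J2R is of second order in the dropout proportion, up to a logarithm, uniformly over visit schedules and MAR mechanisms. No such guarantee holds for CIR, or when the arms differ arbitrarily. Borrowing from the reference arm is incompatible with exact anchoring by Rubin's rules, but the variance in Corollary 2 is anchored in every case.

\section{Numerical Illustration}\label{sec:num}

Table \ref{tab:num} evaluates the formulae above; no simulation is involved. In the rows marked `upper tail', the patients who drop out are those with the highest baseline values. In the row marked `opposite tails', they have the highest values in one arm and the lowest in the other. These mechanisms are extreme, but they are MAR.

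\begin{table}[ht]
\centering
\caption{The anchoring ratio with matching arms. The first five rows are for CR with $J=2$. The last row is the supremum in Theorem 2(c).}\label{tab:num}
\medskip
\begin{tabular}{llcccc}\hline
Fit & Dropout & $\pi=0.1$ & $0.2$ & $0.3$ & $0.4$\\\hline
Separate & Active arm only, MCAR & 0.999 & 0.996 & 0.984 & 0.960\\
Separate & Both arms, MCAR & 0.990 & 0.960 & 0.910 & 0.840\\
Separate & Active arm only, upper tail & 0.986 & 0.923 & 0.799 & 0.630\\
Separate & Both arms, upper tail & 0.940 & 0.793 & 0.606 & 0.424\\
Shared & Both arms, opposite tails & 0.981 & 0.904 & 0.770 & 0.602\\
Separate & J2R, MCAR, $\rho=0.8$ & 1.028 & 1.111 & 1.250 & 1.444\\\hline
\end{tabular}
\end{table}

The simulations of \citet{CCK2019} used MCAR dropout in the active arm only, and found close anchoring for up to 40\% dropout. Their covariance matrix has $(\ell_1^2,\ell_2^2,\ell_3^2)=(0.1,0.025,0.475)$. With matching arms, $p_2=0.8$ and $p_3=0.6$, Theorem 1 gives $R=0.96$ for CR and $R=0.99$ for J2R, in keeping with that finding. The same dropout in both arms gives $0.84$ and $0.87$.

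\section{Discussion}\label{sec:disc}

The principle of information-anchoring, and the idea of checking it by comparing between-imputation variances, are due to \citet{CCK2019}. \citet{Atkinson2021} extended their argument to truncated normal outcomes. For bounded outcomes, \citet{Burger2026} shows that reference-based rules leave the conditional covariance on a latent scale unchanged at fixed parameter values. Our results concern the remaining contribution, from uncertainty in the parameters, and determine how large it can be.

Proposition 1 is a calculation of the kind made by \citet{RobinsWang2000}. The closest earlier formulae are those of \citet{Tang2017}, who obtained Rubin's variance for control-based imputation from a repeated measures model with a common covariance matrix, and compared it with the sampling variance. The expression for Rubin's variance in our proof of Theorem 3 should be seen as a version of his. That estimating the covariance matrix has a first-order effect under MAR goes back to \citet{KM1998}; see also \citet{Tang2026}. To our knowledge, the bounds in Theorems 2--4 and the impossibility result in Theorem 5 are new.

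Corollary 2 simply substitutes $\hat W$ into the definition of the anchored variance; the point is that this is valid without matching arms. \citet{Lu2021} takes a different route, recasting a reference-based rule as a $\delta$-adjustment. Whether an anchored variance or the sampling variance should be reported is a separate question, discussed by \citet{Bartlett2023} and \citet{Wolbers2022}. We make no claim here about the coverage of intervals.

Our results are asymptotic. Like the theorem they extend, they assume normal outcomes, equal allocation and monotone dropout. We have characterised the constant $U$ exactly but have not found a closed form for it. For a particular trial the worst case is not needed: comparing $\vr$ with $\hat V^\dagger$ estimates $R$ consistently, and shows directly how far the sensitivity analysis is from being anchored.

\appendix

\section{Algorithm for Controlled Multiple Imputation}\label{app:alg}

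\begin{enumerate}
\item Fit the regressions of $Y_k$ on $X_k$, for $k=1,\dots,J$, by least squares to the patients with $D\ge k$. In the separate fit, each arm has its own regressions. In the shared fit, there is one regression per visit, with common slopes and residual variance; its intercept is arm-specific for $k\ge2$ and common for $k=1$.
\item Independently for each regression, draw
\[
\tau^{*2}=\mathrm{RSS}/\chi^2_\nu,\qquad \beta^*\mid\tau^*\sim N\{\hat\beta,\tau^{*2}(\mathbf X^T\mathbf X)^{-1}\}.
\]
Here RSS is the residual sum of squares, and $\nu$ is the number of observations minus a fixed constant.
\item Given these draws, impute each missing $Y_J$ independently from the chosen rule, and fit the analysis model.
\end{enumerate}

For monotone data, step 2 of the separate fit is the posterior distribution under a flat prior for the mean and Jeffreys' prior for the covariance matrix \citep[Section 6.5]{Schafer1997}. The constant in $\nu$ plays no part below. Imputed values at intermediate visits do not enter the analysis model.

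\section{Proofs}

\subsection{Proof of Proposition 1}\label{app:prop}

An average over one arm of $\one(D=d)$ times a polynomial in $Y$ has variance $O(1/n)$. Its mean converges, by dominated convergence for the normal densities. All such averages therefore converge in probability. Their limiting design matrices are positive definite, since $\Pp_z(D=J)>0$ and $Y$ has a density.

Under MAR, the residual of $Y_k$ is independent of $X_k$ and $\one(D\ge k)$. Hence $\hat\beta$ and $\mathrm{RSS}/\nu$ are consistent. Write $\E^*$ and $\var^*$ for moments given the observed data. The moments of the normal and inverse chi-squared distributions give, for each fixed $j$,
\begin{equation}\label{eq:post}
\E^*\beta^*=\hat\beta,\quad n\var^*\beta^*\to\Omega,\quad
\E^*|\sqrt n(\beta^*-\hat\beta)|^j=O_p(1),\quad \E^*|\tau^{*2}-\tau^2|^j\to0 .
\end{equation}
These moments exist with probability tending to one. Let $P_n$ be polynomials of bounded degree whose coefficients converge in probability to those of $P$. By \eqref{eq:post} and a finite Taylor expansion,
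\begin{equation}\label{eq:poly}
\E^*P_n(\beta^*,\tau^{*2})\to P(\beta,\tau^2),
\end{equation}
and, if $P_n$ depends on $\beta$ alone,
\begin{equation}\label{eq:delta}
n\var^*P_n(\beta^*)\to\nabla P^T\Omega\,\nabla P .
\end{equation}

The treatment estimate is $\sum_i\omega_iY_{i,J}$ and its variance estimate is $\hat\sigma^2\sum_i\omega_i^2$. Here
\[
\omega_i=\pm\frac1n-\frac{(\bar Y_{a,1}-\bar Y_{r,1})(Y_{i,1}-\bar Y_{z_i,1})}{\sum_j(Y_{j,1}-\bar Y_{z_j,1})^2},
\]
with the plus sign in the active arm. Since $\bar Y_{a,1}-\bar Y_{r,1}=O_p(n^{-1/2})$, we have $n\omega_i=\pm1+O_p(n^{-1/2})(Y_{i,1}-\bar Y_{z_i,1})$, with an $O_p$ factor common to all $i$. In particular $n\sum_i\omega_i^2\to2$.

Conditioning on the parameter draw,
\[
n\hat B=\E^*\Big\{n\sum_{i:D_i<J}\omega_i^2\,\varsigma^2_{z_i,D_i}(\beta^*,\tau^{*2})\Big\}
+n\var^*\Big\{\sum_{i:D_i<J}\omega_i\,m_{z_i,D_i}(\beta^*)^TX_{i,D_i+1}\Big\}.
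\]
The polynomial in the second pair of braces has coefficients converging to those of $G$. So \eqref{eq:poly} and \eqref{eq:delta} give $n\hat B\to b$.

Let $Z_i$ contain the two arm indicators and the baseline, and let $Y^*_{i,J}$ be the completed outcome. Then
\[
\frac{2n-3}{n}\,\hat\sigma^2=\frac1n\sum_iY_{i,J}^{*2}-T^T\Big(\frac1n\sum_iZ_iZ_i^T\Big)^{-1}T,\qquad T=\frac1n\sum_iZ_iY^*_{i,J}.
\]
Conditioning on the draw and using \eqref{eq:poly} shows that $\var^*T\to0$, and that $\E^*T$ and $\E^*(n^{-1}\sum_iY_{i,J}^{*2})$ converge to the corresponding moments of $Y_J^\circ$. Hence $2\E^*\hat\sigma^2\to w$ and $n\hat W\to w$. The law of large numbers applied to the same identity, with $Y_J^\circ$ in place of $Y_J^*$, gives $n\hat V_{\mathrm{full}}\to w$. Finally $w>0$, because for completers $Y_J$ has positive variance given the earlier outcomes.\hfill$\Box$

\subsection{Proof of Theorem 1}\label{app:thm1}

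At the true parameter all three rules coincide with MAR. Under the MAR rule, $(Y_1,Y_J^\circ)$ has the distribution of $(Y_1,Y_J)$. Since $Y_J=\mu_J+\sum_k\ell_k\xi_k$,
\[
w_\sen=w_\pri=2\sum_{k\ge2}\ell_k^2 .
\]
Also $\varsigma^2_{z,d}=\sum_{k>d}\ell_k^2$, so the first term of $b$ is $\sum_{k\ge2}\ell_k^2(2-p_k-q_k)$ for each rule.

The form $\nabla G^T\Omega\nabla G$ is unchanged by an invertible affine change of coefficients. We use the coefficients $\eta_{z,k}$ of the regression of $\xi_k$ on $x_k$, holding the map from $Y$ to $\xi$ fixed. The true value is $\eta=0$, and the blocks of $\Omega$ are $A_k^{-1}$ and $C_k^{-1}$.

Under the model with coefficients $\eta_z$, for $k>d$,
\[
\E_{\eta_z}(\xi_k\mid\xi_{1:d})=\eta_{z,k}^T\E_{\eta_z}(x_k\mid\xi_{1:d})=\eta_{z,k}^T\E_0(x_k\mid\xi_{1:d})+O(|\eta|^2).
\]
Therefore the gradient of $Q_{z,d}$ with respect to $\eta_{z,k}$ is $\ell_k\one(k>d)\E_0(x_k\mid\xi_{1:d})$. Under MAR, $\Pp(D=d\mid Y)$ is a function of $\xi_{1:d}$, and so
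\[
\sum_{d<k}\E_a\{\one(D=d)\E_0(x_k\mid\xi_{1:d})\}=\E_a\{\one(D<k)x_k\}=(\Id-A_k)e .
\]
The same holds in the reference arm with $C_k$. The gradients of $G$ with respect to $(\eta_{a,k};\eta_{r,k})$ are thus
\begin{equation}\label{eq:gradP}
\big(\ell_k(\Id-A_k)e;\ -\ell_k(\Id-C_k)e\big)\quad\text{under MAR},
\end{equation}
and $\big(0;\ \ell_k(C_k-A_k)e\big)$ under CR.

For the other rules put $\Delta_k=e^T(\eta_{a,k}-\eta_{r,k})$. The model mean of $\xi_k$ is $e^T\eta_{z,k}+O(|\eta|^2)$. Hence, up to $O(|\eta|^2)$,
\[
\mu_{a,d}-\mu_{r,d}=\sum_{k\le d}L_{dk}\Delta_k,\qquad
\lambda_{r,d}^T(\mu_a-\mu_r)_{1:d}=\sum_{k\le d}\ell_k\Delta_k .
\]
The second identity holds because, at the true parameter, $\lambda_{r,d}^T(Y-\mu)_{1:d}=\sum_{k\le d}\ell_k\xi_k$. By Table \ref{tab:rules}, J2R and CIR add $-\sum_kt_k\Delta_k$ to the function $G$ for CR, to first order. For all three rules the gradient is therefore
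\begin{equation}\label{eq:gradS}
(-t_ke;\ v_k).
\end{equation}
As $A_1=C_1=1$, visit 1 contributes $2t_1^2$ to $b_\sen$. Adding the other visits and $w_\sen$ gives the numerator of \eqref{eq:R}. For the denominator, use \eqref{eq:gradP} and the identity
\begin{equation}\label{eq:hid}
h(A)=2-p+e^T(\Id-A)A^{-1}(\Id-A)e,\qquad p=e^TAe ,
\end{equation}
which gives $w_\pri+b_\pri=\sum_{k\ge2}\ell_k^2\{h(A_k)+h(C_k)\}$.\hfill$\Box$

\subsection{Proof of Theorem 2}\label{app:thm2}

Let $Z$ be standard normal in $\mathbb R^m$, let $x=(1,Z^T)^T$, and let $\psi:\mathbb R^m\to[0,1]$ have positive mean. Write
\[
M(\psi)=\E\{\psi(Z)xx^T\}=\begin{pmatrix}p&u^T\\u&S\end{pmatrix}.
\]
Each $A_k$ and $C_k$ has this form, with $m=k-1$. When $m=1$, $h\{M(\psi)\}=1/(p-u^2/S)$, which is non-increasing in $S$. We use repeatedly the formula
\begin{equation}\label{eq:var}
v^TM^{-1}v=\max_y\,(2y^Tv-y^TMy),
\end{equation}
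where the maximum is attained at $y=M^{-1}v$.

\head{Lemma 1}
Let $o$ be a unit vector, $\bar\psi(t)=\E\{\psi(Z)\mid o^TZ=t\}$, and $P$ the matrix with columns $e$ and $(0,o^T)^T$. Then $M(\bar\psi)=P^TM(\psi)P$, and
\[
(P^Tv)^TM(\bar\psi)^{-1}(P^Tv)\le v^TM(\psi)^{-1}v .
\]
For any given $v$, there is an $o$ for which equality holds.

\smallskip\noindent{\sc Proof:} The identity follows by conditioning on $o^TZ$. The left side of the inequality is the maximum in \eqref{eq:var} restricted to the range of $P$. Choose $o$ so that this range contains $M(\psi)^{-1}v$.\hfill$\Box$

\medskip
The next lemma is a classical moment comparison \citep[see][]{KS1966}.

\head{Lemma 2}
Let $m=1$. There are an interval $I$ and a complement of an interval $I^\dagger$, both with the same $p$ and $u$ as $\psi$, such that $S_I\le S\le S_{I^\dagger}$. Moreover $|u|\le\phi\{\Phi^{-1}(p)\}$.

\smallskip\noindent{\sc Proof:} The case $p=1$ is trivial. If $I=(\alpha,\infty)$ has probability $p$, then $(\one_I-\psi)(Z-\alpha)\ge0$. Taking expectations gives $u\le u_I=\phi\{\Phi^{-1}(p)\}$, with equality only if $\psi=\one_I$ almost everywhere. The lower half-line gives the corresponding lower bound.

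If $\psi$ is not the indicator of a half-line, then sliding an interval of probability $p$ from one extreme to the other gives a bounded $I=(\alpha_1,\alpha_2)$ with $u_I=u$. Now $(\psi-\one_I)(Z-\alpha_1)(Z-\alpha_2)\ge0$, and its expectation is $S-S_I$. To obtain $I^\dagger$, apply this to $1-\psi$ and take the complement.\hfill$\Box$

\head{Lemma 3}
In every dimension, $h\{M(\psi)\}\le1/g(1-p)$. The functions $g(f)/(1-f)$, $g(f)$ and $(1+f)g(f)$ are non-increasing on $[0,1)$.

\smallskip\noindent{\sc Proof:} Lemma 1 with $v=e$ reduces to $m=1$ without changing $p$ or $h$. Passing to the interval in Lemma 2 cannot decrease $h$, which proves the bound.

For $f<f'$, let $I$ attain $g(f)$ and apply the bound to $\psi=\one_I(1-f')/(1-f)$. This gives $g(f')\le g(f)(1-f')/(1-f)$. The other two functions are $g(f)/(1-f)$ multiplied by the decreasing functions $1-f$ and $1-f^2$.\hfill$\Box$

\head{Lemma 4}
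Let $\psi_a,\psi_r$ be functions on $\mathbb R$ with means $p,q\ge1-\pi$, and let $0\le s\le p-1+\pi$ (with $s=0$ for CR). For any given $\rho$, there are trials in $\mathcal T(\pi)$ for which $R$ is arbitrarily close to $N/H$, evaluated at $A=M(\psi_a)$ and $C=M(\psi_r)$.

\smallskip\noindent{\sc Proof:} Take $J=3$. A patient in arm $z$ attends visit 2 with probability $\psi_z(\xi_1)$. Active patients who attend then leave with probability $s/p$, and there is no other dropout. Take $\ell_1=\rho/\sqrt{1-\rho^2}$ and $\ell_2^2+\ell_3^2=1$, and let $\ell_3\to0$ in \eqref{eq:avg}.\hfill$\Box$

\medskip\noindent\emph{Part (a).} For any rule that agrees with MAR at the true parameter, $w$ and the first term of $b$ are as in Appendix \ref{app:thm1}. The second term of $b$ is non-negative, so
\[
R\ge\frac{\sum_{k\ge2}\ell_k^2\{(2-p_k)+(2-q_k)\}}{\sum_{k\ge2}\ell_k^2\{h(A_k)+h(C_k)\}} .
\]
With $f=1-p_k\le\pi$, Lemma 3 gives $(2-p_k)/h(A_k)\ge(1+f)g(f)\ge(1+\pi)g(\pi)$. Under MCAR this ratio equals $1-f^2\ge1-\pi^2$. The same bounds hold in the reference arm, and hence for $R$.

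For equality take $J=2$, and in both arms retain a patient when $\xi_1$ lies in an interval attaining $g(\pi)$. In the MCAR case, retain with probability $1-\pi$. Then $t_2=0$ and $v_2=0$. We also have $t_1=0$ on choosing $L_{21}=0$ for J2R and $L_{21}=L_{11}$ for CIR. Now \eqref{eq:R} equals the bound.

\medskip\noindent\emph{Part (b).} Here $C=\Id$. With $f=1-p$ we have $v=(f+s,-u^T)^T$, and so
\[
\frac NH\ge\frac{2+f+f^2+|u|^2}{1+h(A)},
\]
with equality if $s=\kappa=0$. Projection by Lemma 1, with $v=e$, preserves $f$ and $h(A)$ and does not increase $|u|$. Passing to the interval in Lemma 2 preserves $f$ and $u$ and does not decrease $h(A)$. This proves the lower bound, and each interval is realised by a trial with $J=2$ and $\rho=0$. Under MCAR, $u=0$ and $h(A)=1/(1-f)$. The ratio is then $1-f^3/(2-f)$, which is least at $f=\pi$.

\medskip\noindent\emph{Part (c).} In each of the stated cases, $A=A_k$ and $C=C_k$ commute. Take a common orthonormal eigenbasis, with eigenvalues $1-f_i$ and $1-f_i'$, where $f_i,f_i'\in[0,1)$. Let $e_i$ be the coordinates of $e$, so that $\sum_ie_i^2=1$ and $\sum_ie_i^2f_i=1-p$. Expanding \eqref{eq:NH} gives
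\[
N-H=\sum_ie_i^2\left[\frac{f_i}{1-f_i'}\left\{f_i\,\frac{f_i'-f_i}{1-f_i}-2f_i'\right\}+2s\,\frac{f_i-f_i'}{1-f_i'}\right]+s^2H+2\kappa(1-p+s)^2 .
\]
Since $(f_i'-f_i)/(1-f_i)\le f_i'$, the expression in braces is at most zero. This proves $N\le H$ for CR.

For J2R, use also $(f_i-f_i')/(1-f_i')\le f_i$ and $1-p+s=\pi_a$ to get
\[
N-H\le2s(1-p)+s^2H+2\kappa\pi_a^2 .
\]
Now $2s(1-p)\le\pi_a^2-s^2$ and $H\ge2$, so $N-H\le(1+\kappa)\pi_a^2H$. As $1+\kappa=1/(1-\rho^2)$, the bound follows from \eqref{eq:avg}. For sharpness apply Lemma 4 with $\psi_a=\psi_r=1$, taking $s=\pi$ for J2R.

\medskip\noindent\emph{Part (d).} Lemma 4 gives $\sup R\ge U$. Taking $A=C=\Id$ and $s=0$ shows that $U\ge1$. For the converse we may assume $U<\infty$. By \eqref{eq:avg}, it suffices to show that at each visit
\[
N-UH=4-p-q+2\kappa(1-p+s)^2+v^TC^{-1}v-(U-s^2)h(A)-Uh(C)
\]
is at most zero. Note that $U-s^2>0$ and $0\le s\le p-1+\pi$. We make four changes, none of which decreases this expression or alters $p$ or $q$.
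\begin{enumerate}
\item Project both arms by Lemma 1, using the same $o$, chosen to preserve $v^TC^{-1}v$. The new vector $v$ is $P^Tv$, because $e$ is the first column of $P$. Neither $h(A)$ nor $h(C)$ increases. We now have $m=1$.
\item Replace $\psi_a$ by the complement of an interval from Lemma 2. This leaves $v$ unchanged and does not increase $h(A)$.
\item Hold the moments $q$ and $u_r$ of $\psi_r$ fixed, so that $v$ is fixed. For any $y=(y_0,y_1)^T$,
\[
y^TC^{-1}y=\frac{y_0^2}{q}+\frac{(y_1-y_0u_r/q)^2}{S_r-u_r^2/q}.
\]
So $N-UH$ is affine in $1/(S_r-u_r^2/q)$, and is monotone in $S_r$. One of the two sets in Lemma 2 therefore gives a value at least as large as $\psi_r$ does.
\item For J2R the expression is convex in $s$, so move $s$ to one end of $[0,\,p-1+\pi]$.
\end{enumerate}
We have reached a point in the set defining $U$, where $N-UH\le0$.

\medskip\noindent\emph{Part (e).} Take $J=3$, $\Sigma=\mathrm{diag}(1,\Delta^2,1)$ and a complete reference arm. Let a proportion $\pi$ of active patients leave completely at random after visit 2. Then $t_2=-\pi\Delta$, so the numerator of \eqref{eq:R} is at least $\pi^2\Delta^2$. The denominator is $1+1/(1-\pi)$. Let $\Delta\to\infty$.\hfill$\Box$

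\subsection{Proof of Corollary 1}\label{app:cor1}

Put $\varphi=\phi\{\Phi^{-1}(\pi)\}$. Mills' ratio gives $\varphi^2\sim2\pi^2\log(1/\pi)$, so $\pi=o(\varphi)$. Let $\pi\le1/2$ and $A=M(\psi)$ with $1-p\le\pi$. Then $(\Id-A)e=(1-p,-u^T)^T$. Projecting onto the direction of $u$ and using Lemma 2 gives $|u|\le\varphi$.

For a unit vector $y$ we have $\E(y^Tx)^4\le3$. By the Cauchy--Schwarz inequality, $y^T(\Id-A)y\le\sqrt{3\pi}$. Hence $A^{-1}=\Id+O(\sqrt\pi)$ in operator norm, and likewise for $C$. From \eqref{eq:NH} and \eqref{eq:hid}, uniformly over mechanisms and dimensions,
\[
N=4-p-q+|u_a-u_r|^2+o(\varphi^2),\qquad H=4-p-q+|u_a|^2+|u_r|^2+o(\varphi^2).
\]
Thus $N/H=1-u_a^Tu_r+o(\varphi^2)$. We have $|u_a^Tu_r|\le\varphi^2$, and equal or opposite half-lines attain the two extremes. The result follows from \eqref{eq:avg}, Lemma 4 and Theorem 2(a) and (d).\hfill$\Box$

\subsection{Proof of Theorem 3}\label{app:thm3}

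The values of $w$ and of the first term of $b$ are as in Appendix \ref{app:thm1}. The gradient for a common coefficient is the sum of its two arm-specific gradients. By \eqref{eq:gradP} and \eqref{eq:gradS}, this sum is zero at baseline.

Fix $k\ge2$ and drop the subscript. Order the coefficients as active intercept, reference intercept, slopes. The block of $\Omega$ is $F^{-1}$, where
\[
F=\begin{pmatrix}p&0&u_a^T\\0&q&u_r^T\\u_a&u_r&S_a+S_r\end{pmatrix}.
\]
Let $\epsilon=(1,-1,0^T)^T$ and $\tilde H=\epsilon^TF^{-1}\epsilon$. By \eqref{eq:gradP} and \eqref{eq:gradS}, the gradient is $\ell(\zeta\epsilon-F\epsilon)$, with $\zeta=1$ for MAR, $\zeta=p_k$ for CR and $\zeta=p_J$ for J2R. Since $\epsilon^TF\epsilon=p+q$, the contribution of this visit to $w+b$ is
\[
\ell^2\{4-p-q+\zeta^2\tilde H-4\zeta+p+q\}=\ell^2\{\zeta^2\tilde H+4(1-\zeta)\}.
\]
So $R$ is the average of $\zeta_k^2+4(1-\zeta_k)/\tilde H_k$ with weights $\ell_k^2\tilde H_k$. Also $1-\gamma=2\sum_{k\ge2}\ell_k^2/\sum_{k\ge2}\ell_k^2\tilde H_k$. For J2R this gives
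\[
R=(1-\pi_a)^2+2\pi_a(1-\gamma)=1+\pi_a^2-2\pi_a\gamma .
\]

Apply \eqref{eq:var} to $\tilde H$. Setting the slope coordinates of $y$ to zero gives a lower bound. Allowing each arm its own slope coordinates gives an upper bound. With Lemma 3,
\[
1/p+1/q\le\tilde H\le h(A)+h(C)\le2/g(\pi).
\]
For CR it follows that $\zeta^2+4(1-\zeta)/\tilde H\le p^2+4p(1-p)/(1+p)\le1$, as $4p\le(1+p)^2$. For J2R, $R\le1+\pi^2$ since $\gamma\ge0$. The trials used for sharpness in Theorem 2(c) approach both bounds: for CR there is no dropout, and for J2R $\pi_a=\pi$ and $\gamma\to0$.

For the lower bound put $f=1-\zeta\le\pi$. Then
\[
\zeta^2+4(1-\zeta)/\tilde H\ge(1-f)^2+2fg(\pi)\ge(1-\pi)^2+2\pi g(\pi),
\]
where the last step uses $g(\pi)\le1-\pi$. For equality take $J=2$ and an interval $I$ attaining $g(\pi)$. Retain active patients when $\xi_1\in I$ and reference patients when $-\xi_1\in I$. The vectors $A^{-1}e$ and $-C^{-1}e$ then have the same slope coordinate, so $\tilde H=h(A)+h(C)=2/g(\pi)$.\hfill$\Box$

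\subsection{Proof of Theorem 4}\label{app:thm4}

The first inequality is immediate from \eqref{eq:Rgen}. The calculation for the MAR rule in Appendix \ref{app:thm1} treats each arm on its own. It therefore applies with each arm's own Cholesky factor, with last row $(\ell_{z,k})$, and gives
\[
b_\pri=\sum_{k\ge2}\left[\ell_{a,k}^2\{h(A_k)-1\}+\ell_{r,k}^2\{h(C_k)-1\}\right].
\]
Allowing a different baseline slope in each arm shows that $w_\pri\ge\sum_{k\ge2}(\ell_{a,k}^2+\ell_{r,k}^2)$. By Lemma 3, $b_\pri\le\{1/g(\pi)-1\}w_\pri$, which is $1-\gamma\ge g(\pi)$.

For the infimum take $J=2$, $\Sigma_a=\Sigma_r=\Id$, $\mu_r=0$ and $\mu_a=(0,\Delta)^T$. In both arms retain a patient when $Y_1$ lies in an interval $I$ attaining $g(\pi)$, so that $1-\gamma=g(\pi)$. None of the three rules involves $\beta_{a,2}$, so $b_\sen$ does not depend on $\Delta$. In the active arm, $Y_2^\circ$ is $\Delta\one(Y_1\in I)$ plus independent noise. The indicator is not an affine function of $Y_1$, so $w_\sen\to\infty$ as $\Delta\to\infty$. Hence $R\to g(\pi)$.

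For the supremum take $J=3$, zero means, $\Sigma_r=\Id$, $\Sigma_a=\mathrm{diag}(1,\Delta^2,1)$ and a complete reference arm. Active patients leave after visit 2 when $Y_2/\Delta>\Phi^{-1}(1-\pi)$. At the true parameter each rule imputes from $N(0,1)$. So $w_\sen=2$, and $\gamma<1$ does not depend on $\Delta$.

The block of $\Omega$ for $\beta_{r,3}$ is the identity. The derivative of $G$ with respect to the coefficient of $Y_2$ in $\beta_{r,3}$ is $\E_a\{\one(D=2)Y_2\}=\Delta\,\phi\{\Phi^{-1}(\pi)\}$. Thus $b_\sen\to\infty$ and $R\to\infty$ as $\Delta\to\infty$.\hfill$\Box$

\subsection{Proof of Theorem 5}\label{app:thm5}

By \eqref{eq:Rgen}, $R=1$ exactly when
\begin{equation}\label{eq:ident}
b_\sen w_\pri=b_\pri w_\sen .
\end{equation}
Under MCAR, $\nabla G$ is linear in the dropout probabilities, and each block of $\Omega$ is a fixed positive definite matrix divided by $p_k$ or $q_k$. The quantity $w_\pri$ is constant. The quantity
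\[
w_\sen=\sum_z\var_z(Y_J^\circ)-\Big\{\sum_z\mathrm{cov}_z(Y_J^\circ,Y_1)\Big\}^2\Big/\{2\var(Y_1)\}
\]
is a polynomial in the probabilities. Both sides of \eqref{eq:ident} are therefore rational functions, with no poles where $p_J,q_J>0$. If \eqref{eq:ident} holds on a set of positive measure, it holds throughout that region. Suppose it does.

Let $d$ be the visit in the definition of borrowing, and let $\nu_1\ne0$ be the gradient appearing there. Take $\Pp_a(D=d)=x$ and $\Pp_r(D=1)=y$, with $0<x,y<1$ and no other dropout. The gradient of $G$ with respect to $(\beta_{r,2},\dots,\beta_{r,J})$ is $x\nu_1+y\nu_0$, for a fixed vector $\nu_0$. The corresponding part of $\Omega$ is $\Omega_0/(1-y)$, with $\Omega_0$ fixed and positive definite. All other terms of $b_\sen$ stay bounded as $y\uparrow1$. In the same way, $(1-y)b_\pri$ tends to a constant $c\ge0$ which does not depend on $x$.

Multiplying \eqref{eq:ident} by $1-y$ and letting $y\uparrow1$ gives, for $0<x<1$,
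\[
w_\pri\,(x\nu_1+\nu_0)^T\Omega_0(x\nu_1+\nu_0)=c\,\lim_{y\uparrow1}w_\sen(x,y).
\]
The left side is strictly convex in $x$. By Proposition 1, $w_\sen(x,y)$ is a minimum of functions that are affine in $x$, so the right side is concave in $x$. This is a contradiction.\hfill$\Box$

\end{document}
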